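\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\RGC}{\mathsf{RGC}}
\newcommand{\orgc}{\mathfrak{orgc}}
\newcommand{\horgc}{\mathfrak{horgc}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sgn}{\mathit{sgn}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\lon}{\longrightarrow}

\begin{document}
\sloppy

\title{Full derivation complexes of pre-Calabi-Yau properads and $\cM_{g,m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

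\begin{abstract}
For every $d\in\Z$ we compute the cohomology of the dg Lie algebra of all derivations of
the dg properad governing degree $d$ pre-Calabi-Yau algebras. Modulo inner derivations it
consists of two series of unstable classes and of the compactly supported cohomology of all
the moduli spaces $\cM_{g,m}$, $m\geq 1$, with all marked points but one
(skew)symmetrized.

For curved pre-Calabi-Yau algebras, and for those without sources, we prove that Merkulov's
dg Lie algebra $\orgc_d$ of ribbon quivers controls all derivations of loop order at least
two, whether or not they preserve boundaries. We also compute the cohomology in loop orders
zero and one.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Properads of pre-Calabi-Yau algebras}
Pre-Calabi-Yau structures of degree $d\in\Z$ \cite{IKV,KTV} are the representations of a dg
free properad generated by ribbon corollas \cite{LV}. Write $c_{p,q}$ for any corolla with
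$p$ outgoing and $q$ incoming legs arranged in a cyclic order. We consider three versions
of this properad, with the following generators:
$$
\begin{array}{lll}
\cP_d^{c}: & p\geq 1,\ q\geq 0 & \text{(curved pre-CY algebras)},\\
\cP_d^{+}: & p\geq 1,\ p+q\geq 2 & \text{(pre-CY algebras)},\\
\cP_d^{3+}: & p\geq 1,\ q\geq 1 & \text{(pre-CY algebras without sources)}.
\end{array}
$$
The generator $c_{1,1}$ perturbs the differential of the underlying complex. Setting it to
zero in $\cP_d^+$ and $\cP_d^{3+}$ gives the properads $\cP_d=\mathcal Pre\mathcal{CY}_d$
and $\cP_d^3=\mathcal Pre\mathcal{CY}^3_d$ of \cite{M2}; the second one is due to Quesney
\cite{Q}. All five properads are spanned by ribbon quivers with hairs. Such a quiver has a
genus $g$, a number $m\geq1$ of boundaries and a loop order
$$
b=2g+m-1 .
$$
We write $\Der(\cQ)$ for the dg Lie algebra of \emph{all} continuous derivations of the
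completion $\widehat\cQ$ of a properad $\cQ$ by loop order.

Merkulov \cite{M1} proved that complexes of ribbon quivers compute $H_c^\bu(\cM_{g,m})$. In
particular, the dg Lie algebra $\orgc_d$ of ribbon quivers of positive genus with one
boundary satisfies, genus by genus,
\begin{equation}\label{orgc}
H^k(\orgc_d)=\prod_{g\geq1}H_c^{k-1+2g(d-1)}(\cM_{g,1}).
\end{equation}
He constructed a morphism $F$ from $\orgc_d$ to the derivations of
$\mathcal Pre\mathcal{CY}^3_d$. Theorem 1.3.1 of \cite{M1} states that, up to one rescaling
class, $F$ is a quasi-isomorphism to the subalgebra of derivations which \emph{preserve
boundaries}. The full derivation complex is defined in \S5.4 of \cite{M1}, but is not
computed there. For general pre-CY algebras, it is shown in \cite{M2} that the cohomology of
the deformation complex of $\cP_d$ \emph{contains} $\prod_{g\geq1}H^\bu(\cM_{g,1})$.

\subsection{Derivations which need not preserve boundaries}
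Let $\sT=\K[u]$ with $|u|=2$. Thus $\sT^k=\K$ for even $k\geq 0$, and $\sT^k=0$ otherwise.

\subsubsection{\bf Theorem}\label{thmA}
{\it For any $d\in\Z$ and for $\cQ=\cP_d^{3+}$ or $\cP_d^c$, the map $F$ is a
quasi-isomorphism of dg Lie algebras from $\orgc_d$ to the ideal of $\Der(\cQ)$ formed by all
derivations of loop order $\geq2$. Moreover,}
\begin{align*}
H^k(\Der(\cP_d^{3+}))&=\prod_{g\geq1}H_c^{k-1+2g(d-1)}(\cM_{g,1})\ \oplus\ \sT^k\ \oplus\ \sT^{k+d-2},\\
H^k(\Der(\cP_d^{c}))&=\prod_{g\geq1}H_c^{k-1+2g(d-1)}(\cM_{g,1})\ \oplus\ \sT^k .
\end{align*}

The summand $\sT^{k+d-2}$ has $(g,m)=(0,2)$, so its classes create boundaries. The summand
$\sT^k$ is carried by trees, and $\sT^0$ is spanned by a rescaling. Its classes of positive
degree preserve boundaries, and they have to be added to the statement of Theorem 1.3.1 in
\cite{M1}. We use (\ref{orgc}) below, but we do not use that theorem.

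The generator $c_{1,1}$ is kept because $F(\ga)$ can act on it non-trivially (cf.\ the case
of Lie bialgebras in \cite{MW}). Without it the answer changes by the long exact sequence
(\ref{les}), whose third term $H^\bu(\widehat{\cP}^3_d(1,1))$ accounts for inner derivations.
We do not compute this term. For $\cP_d$ the corresponding term is part of the next theorem.

\subsection{General pre-CY algebras and $\cM_{g,m}$}
For general pre-CY algebras every moduli space $\cM_{g,m}$ enters the answer. Let $\horgc_d$
be the space of series in ribbon quivers from $\cP_d$ which have no incoming hairs and at
least two outgoing hairs, all unlabelled and lying on one boundary. The number of other
boundaries is arbitrary. Let $\Phi(\Ga)$ be the sum over all ways of adding any number of
incoming hairs to the corners of the hairy boundary of $\Ga$. We show in \S\ref{maps} that
$\Phi$ makes $\horgc_d$ into a dg Lie subalgebra of both $\Der(\cP_d^+)$ and $\Der(\cP_d)$.

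\subsubsection{\bf Theorem}\label{thmB}
{\it For any $d\in\Z$ the map $\Phi:\horgc_d\to\Der(\cP_d^+)$ is a quasi-isomorphism of dg
Lie algebras, and
\begin{equation}\label{mainB}
H^k(\Der(\cP_d^{+}))=\prod_{\substack{g\geq0,\ m\geq1\\ 2g+m\geq3}}
\Big(H_c^{k-2-m+(d-1)b}(\cM_{g,m})\ot_{\bS_{m-1}}\sgn_{m-1}^{d}\Big)
\oplus\sT^k\oplus\sT^{k+d-4}.
\end{equation}
The group $H^k(\Der(\cP_d))$ is the direct sum of {\rm(\ref{mainB})} and of the space of
inner derivations
\begin{equation}\label{inner}
H^k(\widehat\cP_d(1,1))=\prod_{r=1,2}\ \prod_{g\geq0,\ m\geq r}
H_{(4-d)b-k}(\Mod_{g,r}^{m-r})\ot_{\bS_{m-r}}\sgn_{m-r}^d .
\end{equation}
Here $b=2g+m-1$, and $\Mod_{g,r}^n$ is the pure mapping class group of a genus $g$ surface
with $r$ pointwise fixed boundary circles and $n$ punctures.}

\smallskip

In \S\ref{appl} we deduce that $H^0(\Der(\cP_d^+))=\K$ and $H^1(\Der(\cP^+_d))=0$ for
$d\leq2$, while $H^0(\Der(\cP_3^+))$ is infinite-dimensional.

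The main obstacle in the full complex is that the cyclic order of the legs of a generator is
unrelated to the positions of the hairs on the boundaries of its image. Section \ref{secblock}
removes this obstacle by an acyclicity statement which also takes care of sources and of
curvature. Filtering by what remains after trees are removed is the method of \cite{MW,M1}.
Section \ref{secund} passes to undirected graphs. It adapts ideas of Willwacher \cite{W},
\v Zivkovi\'c \cite{Z} and Andersson, Willwacher and \v Zivkovi\'c \cite{AWZ}. Formula
(\ref{inner}) is in line with the relation between ribbon quivers and moduli of open-closed
surfaces found in \cite{KTV}.

\subsection{Some notation}
The ground field $\K$ has characteristic zero. The sign representation of $\bS_n$ is
$\sgn_n$, and $V[k]^i=V^{i+k}$. The sets of vertices and edges of a graph are $V(\Ga)$ and
$E(\Ga)$. Hairs are not edges, but they count towards valency.

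Our complexes consist of formal series of graphs, and each is dual to a chain complex having
these graphs as a basis. We \emph{filter by} a non-negative integer invariant which the
differential does not decrease. The dual filtration is exhaustive and bounded below, so all
spectral sequences converge. We freely label those parts of a graph which a differential
leaves unchanged, since taking coinvariants of a finite group is exact.

\section{\bf Derivation complexes as complexes of ribbon quivers}

\subsection{Reminder on ribbon quivers with hairs}
A \emph{ribbon quiver with hairs} is a connected ribbon graph whose edges and hairs are
directed and which has no closed directed path. A vertex $c_{p,q}$ is a \emph{target} if
$p=0$, a \emph{source} if $q=0$, and \emph{passing} if $p=q=1$. A boundary is a cyclic
sequence of corners, of sides of edges and hairs, and of tips of hairs. It is \emph{hairy}
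if it carries a hair, and \emph{bare} otherwise. A vertex or an edge is \emph{interior} if it
meets only bare boundaries.

Each of our five properads $\cQ$ is spanned by the unit $\uparrow$ and by the quivers with
labelled hairs whose vertices are generators of $\cQ$. The corolla $c_{p,q}$ has degree
$d+(2-d)p-q$. The differential $\delta$ splits a vertex into two vertices joined by a directed
edge, in all ways compatible with the cyclic order, and discards graphs with a forbidden
vertex (see \S5 of \cite{M1}). Every $\cQ$ is a quotient of $\cP_d^c$. We often omit the
subscript $d$.

\subsection{Derivations}
Let $E_d(p,q)$ be the span of the corollas $c_{p,q}$ with labelled legs, and let
$$
\sC(\cQ):=\prod_{p\geq1,\,q\geq0}\Hom_{\bS_p^{op}\times\bS_q}\big(E_d(p,q),\widehat\cQ(p,q)\big)
$$
be the complex of derivations of $\cP^c$ with values in $\widehat\cQ$. It is spanned by pairs
$(\Ga,\tau)$, where $\Ga$ is a quiver from $\cQ$ with unlabelled hairs and $\tau$ is an
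\emph{arbitrary} cyclic permutation of all its hairs. The pair acts on a corolla by
substituting $\Ga$, summed over all direction preserving bijections from legs to hairs which
take the cyclic order to $\tau$. We write $\Theta_1\circ\Theta_2$ for the substitution of
$\Theta_2$ into the vertices of $\Theta_1$; the Lie bracket is the commutator of $\circ$.

The degrees and signs carried by the hairs cancel against those carried by the legs. Hence
$(\Ga,\tau)$ has degree and orientation line
\begin{equation}\label{deg}
|\Ga|=\#V(\Ga)-1+(1-d)b,\qquad \det E(\Ga)\ot(\det H_1(\Ga))^{\ot d}.
\end{equation}
For odd $d$ the cellular chain complex of $\Ga$ identifies this line with $\det V(\Ga)$, as
in \cite{M1}. The differential of $\cQ$ is the sum $\Delta$ of all quivers with two vertices
and one edge, with hairs in their natural cyclic order. Therefore the differential of
$\sC(\cQ)$ is
$$
D=\delta-\delta' .
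$$
Here $\delta'$ attaches a corolla by one of its legs to a hair $h$, and the other legs take
the place of $h$ in $\tau$. In both terms the new edge comes first in the orientation. The
unit $\uparrow$ has degree $-1$, and $D\!\uparrow$ multiplies $c_{p,q}$ by $p-q$, up to an
overall sign.

The differential preserves $(g,m)$, and we denote the corresponding factors by a superscript.
The subscript $\geq2$ denotes the span of graphs with at least two hairs. Then
$$
\Der(\cP^c)=\sC(\cP^c),\qquad \Der(\cP^{3+})=\sC(\cP^{3+}),\qquad
\Der(\cP^+)=\sC(\cP^+)_{\geq2}.
$$

\subsubsection{\bf Lemma}\label{passing}
{\it The projections $\sC(\cP^+)\to\sC(\cP)$, $\sC(\cP^+)_{\geq2}\to\sC(\cP)_{\geq2}$ and
$\sC(\cP^{3+})\to\sC(\cP^3)$ are quasi-isomorphisms.}

\begin{proof}
Filter by the number of non-passing vertices, and fix the graph obtained by erasing the
passing ones. The associated graded is a tensor product with one factor for each edge and hair
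of this graph, or with a single factor if the graph is $\uparrow$. A factor is spanned by the
strings $\ell_j$ of $j\geq0$ passing vertices. Each end of a string is either a vertex, which
can be split, or a tip, where $c_{1,1}$ can be attached. So the differential of $\ell_j$ is an
alternating sum of $j+2$ copies of $\ell_{j+1}$, and the cohomology is $\K\ell_0$.
\end{proof}

For $\cQ=\cP$ or $\cP^3$, the complex $\Der(\cQ)$ is the kernel of the projection
$\sC(\cQ)_{\geq2}\to\widehat\cQ(1,1)[1]$. We obtain an exact sequence
\begin{equation}\label{les}
\cdots\to H^k(\widehat\cQ(1,1))\to H^k(\Der(\cQ))\to H^k(\Der(\cQ^+))\to
H^{k+1}(\widehat\cQ(1,1))\to\cdots
\end{equation}

\subsection{The morphisms $F$ and $\Phi$}\label{maps}
The pre-Lie product in $\orgc_d$ substitutes one quiver into the vertices of another, and the
differential is the bracket with $\bu\!\to\!\bu$. The derivation $F(\ga)$ of \cite{M1} is the
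sum over all ways of attaching hairs to the corners of $\ga$, with $\tau$ given by the order
along the boundary. A quiver substituted into a target again produces a target, and likewise
for sources. Hence $F(\ga_1\circ\ga_2)=F(\ga_1)\circ F(\ga_2)$ in both $\sC(\cP^c)$ and
$\sC(\cP^{3+})$. Since $F(\bu\!\to\!\bu)=\Delta$, we get morphisms of dg Lie algebras.

Define $\Phi(\Ga)\in\sC(\cP^c)$ as in the Introduction for every quiver $\Ga$ from $\cP^c$
whose hairs are all outgoing and lie on one boundary; again $\tau$ is the order along that
boundary. The map $\Phi$ is injective. Incoming hairs may be added before or after a
substitution, so
$$
\Phi(\Ga_1)\circ\Phi(\Ga_2)=\Phi\big(\Ga_1\circ\Phi(\Ga_2)\big).
$$
Thus $\Phi(\horgc_d)$ is closed under $\circ$. The series $\Delta$ is also in the image of
$\Phi$, and therefore
$$
D\Phi(\Ga)=\Phi(\delta\Ga-\delta_1\Ga-\delta_2\Ga).
$$
Here $\delta_1$ attaches a corolla $c_{p,1}$ to a hair, and $\delta_2$ joins a corolla
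$c_{p,0}$ by an edge to a corner of the hairy boundary.

Let $\Ga\in\horgc_d$. The terms with a passing vertex cancel in pairs. The terms with a
univalent vertex on the hairy boundary cancel between $\delta$ and $\delta_2$. If the
univalent vertex lies on a bare boundary, the image under $\Phi$ is zero in $\sC(\cP^+)$. Hence
$\Phi(\horgc_d)$ is a dg Lie subalgebra of $\Der(\cP^+)$. Its elements annihilate $c_{1,1}$,
so it is a dg Lie subalgebra of $\Der(\cP)$ as well.

\section{\bf Acyclic complexes of quivers with a blocked gap}\label{secblock}

\subsection{Auxiliary complexes of decorations}
Let $G$ be an undirected ribbon graph, possibly with hairs, with at least one vertex and with
labelled half-edges. An \emph{arc} is a sequence $I=(s_0,c_1,s_1,\dots,c_r,s_r)$, $r\geq0$, of
distinct consecutive sides $s_i$ and corners $c_i$ of a boundary of $G$.

A \emph{decoration} of $G$ along $I$ is obtained by subdividing edges and hairs of $G$, and
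attaching planar trees along $I$, at corners or at subdivision points. The leaves of these
trees are new hairs, a single hair counts as a tree, and every new vertex must be at least
trivalent. Let $X_j=X_j(G,I)$ be spanned by the decorations with $j$ new hairs, oriented by
an ordering of the edges and graded by the number of new vertices. Its differential $\delta$
is the sum of the splittings which give a decoration. Thus a new vertex split off from a vertex
of $G$ takes at most one half-edge of $G$ with it. A decoration is \emph{generic} if its new
vertices are trivalent and no tree is attached at a vertex of $G$.

\subsubsection{\bf Lemma}\label{decor}
{\it The cohomology of $X_j$ is one-dimensional. All generic decorations represent, up to
sign, the same generator.}

\begin{proof}
We have $X_0=\K$. The complex $X_1$ is
$\K\langle c_1,\dots,c_r\rangle\to\K\langle s_0,\dots,s_r\rangle$ with
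$c_i\mapsto\pm s_{i-1}\pm s_i$, and the claim holds for it.

Let $j\geq2$. The new hairs are ordered along $I$. Forget the last one, and erase its vertex
if this is a new vertex which becomes bivalent. We get a decoration $\Ga'\in X_{j-1}$. Filter
$X_j$ by the number of vertices of $\Ga'$. The graded piece belonging to $\Ga'$ is
$X_1(\Ga',I')$, where $I'$ runs from the tip of the last new hair of $\Ga'$ to the end of $I$.
Attaching a trivalent corolla to the last new hair is a chain map $X_{j-1}[-1]\to X_j$. It sends
$\Ga'$ to the first side of $I'$, so it is a quasi-isomorphism by the case $j=1$.

If $\Ga'$ is generic, the relations $c_i\mapsto\pm s_{i-1}\pm s_i$ hold in $X_j$ itself, as no
other splitting is possible. Hence every generic decoration is cohomologous, up to sign, to
the image of a generic one. Induction on $j$ completes the proof.
\end{proof}

\subsubsection{\bf Lemma}\label{parity}
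{\it Let $\delta+D_1+D_2+\cdots$ be a differential on $\prod_{j\geq j_0}X_j$ with
$D_i(X_j)\subset X_{j+i}$. Suppose that $D_1$ sends each generic decoration in $X_j$ to a sum
of $j+\varepsilon$ generic decorations with coefficients $\pm1$. If $j_0+\varepsilon$ is odd,
the complex is acyclic.}

\begin{proof}
Filter by $j$. In the generators given by Lemma \ref{decor}, the map $H(X_j)\to H(X_{j+1})$
is multiplication by an integer congruent to $j+\varepsilon$ modulo $2$. So it is an
isomorphism for $j=j_0,j_0+2,\dots$
\end{proof}

\subsection{Cuts, sources and univalent vertices}
Let $\sigma(h)$ be the hair following a hair $h$ along its boundary. The piece of boundary
between their tips is a \emph{gap}, and this gap is a \emph{cut} if $\sigma(h)\neq\tau(h)$.
A pair $(\Ga,\tau)$ has no cuts exactly when all hairs lie on one boundary and $\tau=\sigma$.
Apart from the attachment of $c_{1,0}$, no term of $D$ creates or destroys a cut.

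The quivers having an interior source span a subcomplex of $\sC(\cP)$. Let $\sB$ be the
quotient, so that we have epimorphisms
$$
\sC(\cP)\lon\sB\lon\sC(\cP^3).
$$
The graphs without cuts span direct summands $\sC_0\subset\sC(\cP)$ and $\sB_0\subset\sB$.

\subsubsection{\bf Proposition}\label{block}
{\it The following complexes are acyclic:
\begin{itemize}
\item[(a)] the summands of $\sC(\cP)$ and of $\sB$ spanned by graphs with a cut;
\item[(b)] the kernel of $\sB\to\sC(\cP^3)$;
\item[(c)] for each $n\geq1$, the subquotient of $\sC(\cP^c)$ spanned by graphs with no bare
boundary and with exactly $n$ univalent vertices.
\end{itemize}}

\begin{proof}
In case (c) we first discard the passing vertices, by the proof of Lemma \ref{passing}. Call a
vertex \emph{big} if it has at least two outgoing half-edges, and filter by the number of big
vertices. In the associated graded the differential only splits off or attaches vertices with
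one outgoing half-edge. We label the big vertices.

{\sc Step 1.} We declare certain vertices \emph{frozen}. In case (a) there are none, and in
case (c) they are the univalent vertices. In case (b) every source is big, and it is never
split, because both parts would be big. So for a non-empty set $S$ of labels, the graphs in
which all vertices from $S$ are sources span a subcomplex $K_S$ of the associated graded of
$\sB$. The kernel in (b) becomes the sum of the $K_{\{v\}}$, and their intersections are the
$K_S$. By Mayer--Vietoris it suffices to prove that each $K_S$ is acyclic. In $K_S$ we freeze
the vertices from $S$; none of them is interior.

Call a gap \emph{blocked} if it is a cut or contains a corner of a frozen vertex. In all three
cases every graph has a blocked gap, and the differential neither creates nor destroys such
gaps. We label them and select the first one.

{\sc Step 2.} Walk backwards along the boundary from the selected gap. Stop at the first hair
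which is outgoing or is immediately preceded by a blocked gap, and call it the \emph{anchor}.
The hairs passed before reaching the anchor are incoming; call them \emph{free}. Filter by the
number of hairs which are not free. The remaining terms of $\delta'$ attach a corolla to a
free hair, or attach a corolla to the anchor in such a way that its first hair along the
boundary is the new anchor. If there are $j$ free hairs, exactly $j+1$ of these terms attach a
trivalent corolla.

{\sc Step 3.} Delete the free hairs. Repeatedly delete, together with its outgoing edge, every
vertex which is not big and has thereby lost all its inputs. Then erase the passing vertices.
The resulting graph $G$ has the same big vertices, frozen vertices and blocked gaps as before.
Since it has a blocked gap, it has a vertex. Filter by the number of vertices of $G$, and fix
$G$.

Let $I$ be the arc of $G$ which starts at the tip of the anchor and ends just before the next
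tip or frozen corner. The graphs which reduce to $G$ are exactly the decorations of $G$ along
$I$. Indeed, the directions in a decoration are forced, since every new vertex has exactly one
outgoing half-edge. The permutation $\tau$ is forced too, since the free hairs follow the
anchor without cuts. Decorating does not affect interior vertices, so the condition defining
$\sB$ depends on $G$ only. The graded piece is therefore $\prod_{j\geq0}X_j(G,I)$, and Lemma
\ref{parity} applies with $j_0=0$ and $\varepsilon=1$.
\end{proof}

\section{\bf From ribbon quivers to undirected ribbon graphs}\label{secund}

\subsection{A complex of partial orientations}
Let $G$ be a connected graph with vertex set $V$ and edge set $E$. Denote the two directions
of an edge $e$ by $e^+$ and $e^-$, and call them \emph{arrows}. In the exterior algebra on all
arrows, consider the monomials containing at least one arrow of each edge. An edge is
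\emph{neutral} if both its arrows occur; otherwise it is directed by the arrow which occurs.
Let $O(G)$ be spanned by the monomials whose directed edges form no closed directed path. The
differential is left multiplication by $\sum_e a_e$, where $a_e=e^++e^-$. Each spanning tree
$T$ gives a cocycle
$$
z_T=\prod_{e\in E}a_e\ \prod_{e\notin T}e^+ .
$$
The first assertion below is a form of \v Zivkovi\'c's computation in \cite{Z}. The homotopy
type of the simplicial complex in its proof is known from \cite{BW,Hu}.

\subsubsection{\bf Lemma}\label{nerve}
{\it {\rm(i)} The cohomology of $O(G)$ is one-dimensional and is spanned by $z_T$. The
isomorphism
$$
H(O(G))\simeq\det E\ot\det H^1(G),\qquad
z_T\mapsto\bigwedge_{e\in E}e\ot\bigwedge_{e\notin T}[e^+],
$$
where an arrow is viewed as a $1$-cochain, does not depend on $T$.

{\rm(ii)} Let $B\subset G$ be a connected subgraph and let $\omega$ be a choice of directions
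for the edges outside $B$. Suppose that $\omega$ contains a directed path of positive length
with both ends in $B$. Then the subquotient of $O(G)$ in which these edges are directed by
$\omega$ is acyclic.}

\begin{proof}
(i) Assign to a monomial the set of arrows missing from it. This identifies $O(G)$, up to
regrading, with the augmented chain complex of the simplicial complex of sets of arrows with no
closed path. Assign to an arrow from $v$ to $w$ the open convex set $\{x_v>x_w\}\subset\R^V$.
These sets have a common point exactly when the arrows form no closed path, and they cover the
complement of the diagonal $\R\subset\R^V$. By the nerve theorem the simplicial complex is
homotopy equivalent to $S^{\#V-2}$.

The arrows of $T$ give a subcover. Its nerve is the boundary of a cross-polytope, whose
fundamental cycle corresponds to $\pm z_T$. In the coordinates on $\R^V/\R$ given by the ordered
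arrows $e^+$, $e\in T$, this subcover consists of the coordinate half-spaces. Hence the class
of the fundamental cycle depends only on the orientation of $\R^V/\R$ defined by these
coordinates. Fix an ordering of $E$. The exact sequence
$0\to\R^V/\R\to\R^E\to H^1(G;\R)\to0$ matches this orientation with the orientation of
$H^1(G;\R)$ given by the complementary arrows. It does so with the same shuffle sign that
occurs in passing from a set of arrows to the complementary monomial. This proves (i).

(ii) If $\omega$ has a closed path the complex is zero. Otherwise the points $x\in\R^V$ which
increase strictly along $\omega$ form a non-empty open convex set $C$. No point of $C$ is
constant on $B$, so the sets assigned to the arrows of $B$ cover $C$. Our complex is the
augmented chain complex of the nerve of this cover, which is contractible.
\end{proof}

\subsection{An undirected model}
Let $\sU$ be spanned by connected \emph{undirected} ribbon graphs with at least one vertex
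and at least one hair, with all vertices at least trivalent and all hairs on one boundary.
Degrees and orientations are given by (\ref{deg}) with $d-1$ in place of $d$, and the
differential is $\delta-\delta'$. Let $\sU_\partial$ be the quotient of $\sU$ by the graphs
having an interior edge.

\subsubsection{\bf Proposition}\label{undirect}
{\it For each $(g,m)$ there are isomorphisms between the corresponding factors of}
$$
H(\sC_0)\simeq H(\sU),\qquad H((\sC_0)_{\geq2})\simeq H(\sU_{\geq2}),\qquad
H(\sB_0)\simeq H(\sU_\partial).
$$

\begin{proof}
Filter by the number of vertices of valency $\geq3$. The only graphs without such vertices are
$\uparrow$ and $c_{2,0}$, and they cancel each other. In any other graph the bivalent vertices
are sources, so no two are adjacent. Erasing them and forgetting directions gives a graph $G$
as in $\sU$. An edge of $G$ is either directed or carries a bivalent source. In the second case
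we call it neutral, and name its halves $e^+$ and $e^-$ after their directions. A hair of $G$
is in one of three states: \emph{in}, \emph{out}, or $s$ (it carries a bivalent source).

Let $O_h$ be the complex with basis $\mathit{in},\mathit{out},s$ and differential
$\mathit{out}\mapsto s$, $\mathit{in}\mapsto-s$; these terms come from $\delta$ and
$-\delta'$ respectively. The graded piece of $\sC_0$ belonging to $G$ is the quotient of
$$
\widetilde O(G):=O(G)\ot\bigotimes_{\text{hairs }h}O_h
$$
by the states in which some vertex of $G$ is a target.

These states span an acyclic subcomplex. By Mayer--Vietoris it is enough to treat the
subcomplex where all vertices in a given non-empty set $S$ are targets. There is an edge joining
$S$ to its complement, or else there is a hair at $S$. It either points towards $S$ or carries
a bivalent source. This choice is independent of all the others, because an edge pointing to a
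target lies on no closed path. So the subcomplex has an acyclic two-dimensional tensor factor.

By Lemma \ref{nerve}(i) the cohomology of the graded piece is thus spanned by
$z_T\ot\bigotimes_h(\mathit{in}+\mathit{out})$. This element has $b$ bivalent vertices, so it
has the degree and the orientation line of $G\in\sU$. The next differential splits a vertex or
attaches a corolla, summing over both directions of the new edge $e$ and of each new hair. It
sends $z_T$ to terms $a_ez_T=z_{T\cup e}$. Hence the first page is the complex $\sU$. There are
no further differentials, since in a fixed loop order the degree on this page determines the
filtration degree. The same argument applies to graphs with at least two hairs.

Now consider $\sB_0$. If $G$ has no interior edge, its graded piece is the same as above.
Suppose it has one. Interior edges cannot be neutral in $\sB_0$. So the graded piece is a direct
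sum over those directions $\omega$ of the interior edges which have no closed path and for which
no interior vertex is a source or a target. The vertices and edges which are not interior form
a connected subgraph $B$ carrying all the hairs. The Mayer--Vietoris argument, applied inside
$B$, removes the ban on targets in $B$. Any interior edge can be prolonged forwards and
backwards along $\omega$ until it reaches $B$. By Lemma \ref{nerve}(ii) the graded piece is
acyclic, and the first page is $\sU_\partial$.
\end{proof}

\subsection{Cohomology of the undirected model}
For $2g+m\geq3$ let $\RGC_{d-1}^{g,m}$ be the complex of hairless, at least trivalent ribbon
graphs with labelled boundaries, graded and oriented like $\sU$. Its graphs index the cells of
$\cM_{g,m}\times\R_{>0}^m$, the dimension of a cell being the number of edges \cite{P,K}. The
group $\bS_m$ acts by $\sgn_m$ both on the orientation of $\R_{>0}^m$ and on $\det H_1$. Put
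$\sR^{g,m}:=(\RGC_{d-1}^{g,m})_{\bS_{m-1}}$. This complex is spanned by graphs with one
distinguished boundary $\beta$, and
\begin{equation}\label{penner}
H^k(\sR^{g,m})=H_c^{k-m+(d-1)b}(\cM_{g,m})\ot_{\bS_{m-1}}\sgn_{m-1}^d .
\end{equation}

Let $\Sigma(G)$ be the sum over all ways of attaching one or more hairs to the corners of
$\beta$. Then $\Sigma:\sR^{g,m}\to\sU^{g,m}$ is a chain map. Indeed, splitting off a vertex
which takes only hairs cancels against $\delta'$. Splitting off a vertex which takes exactly one
half-edge of $G$ cancels against the same term from the other end of that edge.

\subsubsection{\bf Proposition}\label{stable}
{\it Let $2g+m\geq3$. Then
\begin{itemize}
\item[(i)] $\Sigma:\sR^{g,m}\to\sU^{g,m}$ is a quasi-isomorphism;
\item[(ii)] $H^k(\sU^{g,m}_{\geq2})\simeq H^{k-2}(\sR^{g,m})$;
\item[(iii)] $\sU_\partial^{g,m}$ is acyclic if $m\geq2$.
\end{itemize}}

\begin{proof}
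(i) Forgetting all hairs of a graph in $\sU^{g,m}$, one at a time, gives a graph $G$ as in
$\sR^{g,m}$. Filter by the number of vertices of $G$ and label its half-edges. The graded piece
$X$ is spanned by the decorations of $G$ along the whole of $\beta$ with $n\geq1$ hairs. The
element $\Sigma(G)$ is a non-zero cocycle of the lowest degree, so it suffices to show that
$\dim H(X)=1$.

Choose a corner $c$ of $\beta$, and let $I$ be the complementary arc. The decorations with no
tree at $c$ span a subcomplex $X'=\prod_{n\geq1}X_n(G,I)$. It is acyclic by Lemma \ref{parity}
with $j_0=1$ and $\varepsilon=0$.

Filter $X/X'$ by $n$, and then by the number $n-l$ of hairs outside the trees attached at $c$.
We get the complexes $Y_l\ot X_{n-l}(G,I)$, where $Y_l$ is spanned by planar forests with
$l\geq1$ leaves. For $l\geq2$ the complex $Y_l$ is the cone of an isomorphism, because grafting
on a new vertex matches the forests of several trees with the single trees. So the
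$\delta$-cohomology $H_n$ of $X/X'$ with $n$ hairs is one-dimensional. Its generator $x_n$ is
represented, up to sign, by any decoration which has a single hair at $c$ and is otherwise
generic.

Attaching a trivalent corolla to one of the other $n-1$ hairs gives $\pm x_{n+1}$. Attaching it
to the hair at $c$ gives $\pm x_{n+1}\pm x_{n+1}$. To see this, apply $\delta$ to the decoration
with two hairs at $c$: modulo $X'$, either they are grafted on a new vertex, or one of them
moves to the adjacent side. Thus $H_n\to H_{n+1}$ is multiplication by an integer congruent to
$n+1$ modulo $2$. It is an isomorphism for every even $n$, and only $H_1$ survives.

(ii) Let $\sU_1=\sU^{g,m}/\sU^{g,m}_{\geq2}$ be the complex of graphs with one hair, and consider
$$
\sR^{g,m}\stackrel{\Sigma}{\lon}\sU_1\stackrel{f}{\lon}\sR^{g,m}[-1].
$$
The map $f$ vanishes unless the hair sits at a trivalent vertex. In that case it deletes the hair
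and contracts the edge which precedes it along $\beta$, after moving this edge to the first
place in the orientation. The two terms of $\delta$ which move a hair from a corner to the
adjacent sides cancel under $f$, so $f$ is a chain map. Clearly $f\Sigma=0$.

For fixed $G$, the graded piece of $\sU_1$ is the cellular cochain complex of the circle $\beta$.
The map $\Sigma$ gives its $H^0$, and $f$ is an isomorphism on its $H^1$. Therefore the cone of
$\sR^{g,m}\to\sU_1$ is quasi-isomorphic to $\sR^{g,m}[-1]$. By (i) this cone is also
quasi-isomorphic to $\sU^{g,m}_{\geq2}[1]$.

(iii) A decoration of $G$ has an interior edge exactly when some edge of $G$ has no side on
$\beta$. By the proof of (i) we may thus replace $\sU_\partial^{g,m}$ by the quotient of
$\sR^{g,m}$ spanned by graphs in which every edge has a side on $\beta$. Label the boundaries and
choose one of them, $\alpha\neq\beta$. Both corners adjacent to an $\alpha$-corner at the same
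vertex lie on $\beta$. In particular, distinct $\alpha$-corners have no half-edge in common.

If a trivalent vertex has an $\alpha$-corner, call the edge opposite to this corner a
\emph{stem}. A stem has both sides on $\beta$, and it is the only stem at that vertex. So the
stems form a disjoint union of stars, and contracting them gives a graph $G'$ without stems.
Filter by the number of edges with a side on $\alpha$. The remaining splittings do not change
whether an existing edge is a stem. Filter next by the number of edges which are not stems. Now
the differential only creates stems, and $G'$ is fixed.

Consider a vertex of $G'$ of valency $n$ with $t\geq1$ corners on $\alpha$. Then $n\geq4$ and
$t\leq n/2$. Unless $(n,t)=(4,2)$ we have $n-t\geq3$, so the $t$ corners can be split off on
stems independently. This gives $t$ acyclic two-dimensional tensor factors. If $(n,t)=(4,2)$
there is exactly one possible stem, and we get one such factor. Since $\alpha$ has a corner, the
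graded piece is acyclic.
\end{proof}

\subsubsection{\bf Proposition}\label{unstable}
{\it One has}
$$
H^k(\sU^{0,1})=\sT^k,\qquad H^k(\sU^{0,2})=\sT^{k+d-2},\qquad H^k(\sU^{0,2}_{\geq2})=\sT^{k+d-4}.
$$

\begin{proof}
Filter by the number $n$ of hairs, and label the hairs cyclically.

For $(g,m)=(0,1)$ we have $n\geq3$. Apply Lemma \ref{decor} to the trivalent corolla formed by
the first three hairs. The $\delta$-cohomology is one-dimensional and is spanned by any trivalent
tree, that is, by any triangulation of an $n$-gon. It lies in degree $n-3$. The differential of a
tree with one four-valent vertex shows that a flip changes the sign of the class. The fan
triangulation at one vertex of the polygon turns into the fan at the next vertex by $n-3$ flips,
which preserve the order of the diagonals. So the generator of $\Z_n$ acts by $(-1)^{n-3}$.

For $(g,m)=(0,2)$ we have $n\geq1$. Apply Lemma \ref{decor} to the loop with one hair. The
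$\delta$-cohomology is spanned by the $n$-gon with one hair at each vertex, which has degree
$n+1-d$. The generator of $\Z_n$ permutes its edges cyclically and acts trivially on $H_1$, so
it acts by $(-1)^{n-1}$.

In both cases exactly the odd $n$ survive when the labels are forgotten. The surviving degrees
have the same parity, so there are no further differentials.
\end{proof}

\section{\bf Proof of Theorem \ref{thmA}}

\subsection{Algebras without sources}
Lemma \ref{passing} and Propositions \ref{block}(a),(b) and \ref{undirect} give
$$
H(\Der(\cP^{3+}))\simeq H(\sC(\cP^3))\simeq H(\sB)\simeq H(\sB_0)\simeq H(\sU_\partial).
$$
If $m=1$ or $(g,m)=(0,2)$, there are no interior edges and $\sU_\partial^{g,m}=\sU^{g,m}$. All
other factors are acyclic by Proposition \ref{stable}(iii). The first formula of the Theorem now
follows from Propositions \ref{stable}(i) and \ref{unstable} and from (\ref{penner}).

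\subsection{Curved algebras}
Let $N\subset\sC(\cP^c)$ be the subcomplex spanned by graphs with a bare boundary. We claim that
it is acyclic. Filter it by the number of bare boundaries. Let $G$ be the graph left after
repeatedly deleting the univalent vertices which lie on bare boundaries, and filter by the number
of vertices of $G$. Since targets are forbidden, the deleted trees are directed towards $G$.

The graded piece is a tensor product over the corners of the bare boundaries of $G$. Each factor
is the complex of all planar rooted trees, with vertices of any valency and with the vertex
splitting differential. In the dual complex the differential contracts edges, and adding a
leftmost leaf at the root is a contracting homotopy. This proves the claim.

In $\sC(\cP^c)/N$ the graphs with a univalent vertex span a subcomplex. Filter it by the number
of such vertices; it is acyclic by Proposition \ref{block}(c). The quotient is the summand of
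$\sC(\cP^+)$ without bare boundaries. By Lemma \ref{passing} we may discard the passing vertices.
A graph with two hairy boundaries has a cut, so Proposition \ref{block}(a) shows that
$$
\sC(\cP^c)\lon\prod_{g\geq0}\sC_0^{g,1}
$$
is a quasi-isomorphism. The second formula of the Theorem follows as above.

\subsection{The map $F$}
For $m=1$ we have $\sB^{g,1}=\sC(\cP)^{g,1}$, and the quasi-isomorphisms above are projections
which commute with $F$. It remains to prove, for $g\geq1$, that $F$ is a quasi-isomorphism from
the genus $g$ part of $\orgc_d$ to $\sC_0^{g,1}$. By (\ref{orgc}) and (\ref{penner}) the two
cohomologies have the same finite dimension. So it suffices to prove surjectivity on cohomology.

Following \cite{Z}, we embed $O(G)$ into $\orgc_d$ for each graph $G$ as in $\sR^{g,1}$, modulo
automorphisms of $G$. A neutral edge is replaced by the sum of a bivalent source and a bivalent
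target, whose halves are named $e^\pm$ after their directions. The part of the differential which
creates a bivalent vertex on $e$ sends $e^\pm$ to $e^\mp e^\pm$, because the passing vertices
cancel. It squares to zero, so it annihilates a neutral edge. Hence these elements span a
subcomplex $\mathsf O\subset\orgc_d$.

Filter $\mathsf O$ and $\sC_0^{g,1}$ by the number of vertices of valency $\geq3$. As in
Proposition \ref{undirect}, the first pages are $\sR^{g,1}$ and $\sU^{g,1}$. On the associated
graded, $F$ attaches hairs only to the vertices of $G$, in both directions, and the terms with a
bivalent target vanish. Thus $F$ induces $\Sigma$ on the first pages. By Proposition
\ref{stable}(i) the restriction of $F$ to $\mathsf O$ is a quasi-isomorphism, which gives the
required surjectivity. \qed

\section{\bf Proof of Theorem \ref{thmB}}

\subsection{The cohomology of $\Der(\cP_d^+)$}
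A graph with one hair has no cuts. So Lemma \ref{passing} and Propositions \ref{block}(a) and
\ref{undirect} give
$$
H(\Der(\cP^+))\simeq H((\sC_0)_{\geq2})\simeq H(\sU_{\geq2}).
$$
Formula (\ref{mainB}) follows from Propositions \ref{stable}(ii) and \ref{unstable} and from
(\ref{penner}).

\subsection{The map $\Phi$}
It is enough to consider $\Phi:\horgc_d\to(\sC_0)_{\geq2}$. Filter both sides by the number $p$
of outgoing hairs. In the associated graded of the right hand side, the graphs with at least one
incoming hair span a subcomplex $L_p$. The map $\Phi$ identifies the quotient by $L_p$ with the
$p$-th graded piece of $\horgc_d$; both are zero for $p=1$. We have to show that $L_p$ is acyclic.

Label the outgoing hairs. They divide the hairy boundary into $p$ pieces. Filter by the number
of pieces which carry incoming hairs, select one such piece, and call its incoming hairs free.
Now filter as in the proof of Proposition \ref{block}, first by the number of hairs which are not
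free, and then by the number of vertices of the graph $G$ obtained by deleting the free hairs.
The graded piece is $\prod_{j\geq1}X_j(G,I)$, where $I$ is the selected piece. A trivalent corolla
can be attached to each free hair and to the outgoing hair at each end of $I$. Hence Lemma
\ref{parity} applies with $j_0=1$ and $\varepsilon=2$.

The only case in which $G$ has no vertex is $p=1$, $b=0$. There $X_j$ is replaced by the complex
of planar rooted trees with $j\geq1$ leaves. Its cohomology is again one-dimensional and spanned,
up to sign, by any binary tree, so the same parity count applies. Thus $\Phi$ is a
quasi-isomorphism.

\subsection{Inner derivations}
Since $\Phi$ factors through $\Der(\cP)$, the sequence (\ref{les}) splits for $\cQ=\cP$. It
remains to prove (\ref{inner}). The unit gives the factor $(g,m,r)=(0,1,1)$.

Apply the proof of Proposition \ref{undirect} to the other graphs in $\widehat\cP(1,1)[1]$. The
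first hair stays in the state \emph{in}. We may allow all three states for the second hair,
because a quiver with no outgoing hair has a target. We obtain the complex of undirected, at least
trivalent ribbon graphs with two labelled hairs, with differential $\delta$, graded and oriented
like $\sU$. Let $r\in\{1,2\}$ be the number of hairy boundaries. If $r=1$, attaching a trivalent
corolla to the hair of a graph with one hair is a quasi-isomorphism of degree one onto this
summand, by Lemma \ref{decor} with $j=1$.

We are left with graphs having one hair on each of $r$ labelled boundaries. Such a graph with $n$
edges contributes to $\widehat\cP(1,1)$ in degree $k=n+(1-d)b+3-r$. Label the other $m-r$
boundaries as well. These graphs then index the cells of an oriented manifold of dimension
$3b-3+r$ which is a classifying space for $\Mod_{g,r}^{m-r}$ (cf.\ \cite{G}). For $2g+m\geq3$ it
is the $(S^1)^r$-bundle over $\cM_{g,m}\times\R_{>0}^m$ which records the positions of the hairs.
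For $(g,m)=(0,2)$ it is $\R_{>0}\times(S^1)^{r-1}$. By Poincar\'e duality, cells of dimension $n$
compute the homology in degree
$$
3b-3+r-n=(4-d)b-k .
$$
The group $\bS_{m-r}$ acts with the twist $\sgn_{m-r}^d$, as in (\ref{penner}). This proves
(\ref{inner}). \qed

\section{\bf Some applications}\label{appl}

Degree zero cocycles of positive loop order exponentiate to automorphisms of the completed
properad, and $H^1$ classifies first order deformations of its differential.

\subsection{Corollary}
{\it The pair $\big(\dim H^0(\Der(\cP_d^+)),\,\dim H^1(\Der(\cP_d^+))\big)$ equals $(1,0)$ for
$d\leq2$, equals $(2,0)$ for even $d\geq4$, and equals $(1,1)$ for odd $d\geq5$. The space
$H^0(\Der(\cP_3^+))$ is infinite-dimensional.}

\begin{proof}
By Poincar\'e duality, the factor $(g,m)$ in (\ref{mainB}) is
$H_j(\cM_{g,m})\ot_{\bS_{m-1}}\sgn_{m-1}^d$ with $j=(4-d)b-1-k$. Let $k=0$ or $1$. If $d\geq4$,
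then $j<0$. If $d\leq2$, then $j\geq4g+2m-4$. This exceeds the virtual cohomological dimension of
$\cM_{g,m}$, which is $4g-4+m$ for $g\geq1$ and $m-3$ for $g=0$ \cite{Ha}. So for $d\neq3$ only
$\sT^k\oplus\sT^{k+d-4}$ remains.

For $d=3$, $k=0$ and $g=1$ we have $j=m$. By \cite{CGP}, for $m\geq3$ the top weight quotient of
$H^m(\cM_{1,m})$ is induced from the dihedral group, embedded in $\bS_m$ by its action on the
vertices of an $m$-gon. The inducing character is the sign of the action on the edges. For odd
$m$ it equals the sign of the action on the vertices, so $\sgn_m$ occurs by Frobenius reciprocity.
Hence every odd $m\geq3$ contributes a non-zero class.
\end{proof}

\subsection{Corollary}
{\it Let $d\neq3$. Then $H^0(\Der(\cP_d^{3+}))$ is two-dimensional if $d$ is even and positive,
and one-dimensional otherwise. For $d=3$ one has}
$$
H^0(\Der(\cP_3^{3+}))=\K\oplus\prod_{g\geq2}H_{2g-3}(\cM_{g,1}).
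$$

\begin{proof}
The group $H_c^i(\cM_{g,1})$ vanishes for $i<2g$ \cite[Proposition 2.1]{BFP} and for $i>6g-4$.
The value $i=2g(d-1)-1$ can lie between these bounds only for $d=3$. Now apply Theorem
\ref{thmA} and Poincar\'e duality.
\end{proof}

For $d=2$ the second class is obtained from the quiver $\bu\rightrightarrows\bu$ by attaching hairs
in all possible ways to one of its two boundaries. Thus the conclusion of \cite{M1} that rescalings
are the only symmetries for $d\leq2$ extends to all derivations of $\cP_d^{3+}$ when $d\leq1$, and
does not extend when $d=2$.

\end{document}
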